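\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\prj}{Prj}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hloc}{h_{\mathrm{loc}}}
\newcommand{\hblk}{h_{\mathrm{blk}}}

\begin{document}

\title{Correcting a Burst of at Most $t$ Deletions\\ with Redundancy $\log n+t\log q+O(\log t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary code of length $n$ that corrects a burst of at most $t$ deletions needs about $\log n+t\log q$ bits of redundancy. This bound was recently matched up to an additive constant that depends on $q$ and $t$. We first construct codes with redundancy $\log n+t\log q+O(\log 2t)$ for all $n$, $q$ and $t$, where the implied constant is absolute. For constant $t$, this is optimal up to an additive constant that depends on neither the length nor the alphabet. Next, we show that the last term can be replaced by $3$ when $q\ge 5n^2$. Finally, we prove that the optimal redundancy of permutation codes for the same error is $\log n+\log t!+O(\log 2t)$.
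\end{abstract}

\section{Introduction}

In DNA storage and in file synchronization, a single fault often removes several adjacent symbols, and the alphabet is seldom binary. A decoder facing a burst of at most $t$ deletions has two things to learn: where the burst occurred, and what it contained. These cost about $\log n$ and $t\log q$ bits, respectively, and the sphere-packing bound of Wang, Tang, Sima, Gabrys, and Farnoud~\cite{WTSGF} shows that the two costs add. We ask how closely their sum can be approached.

Levenshtein~\cite{Lev67} solved the case $q=t=2$. For binary codes and constant $t$, Lenz and Polyanskii~\cite{LP} achieved redundancy $\log n+O(\log\log n)$. Wang et al.~\cite{WTSGF} and, in parallel, Song and Cai~\cite{SC} obtained $\log n+O(\log q\log\log n)$ for even $q$. The second term was improved in \cite{NCS,SCQ,SLZG}. Recently, Ye and Ge~\cite{YG} reached $\log n+O_{q,t}(1)$ for fixed $q$ and $t$, in an error model more general than ours. For long bursts, Li, Gabrys, and Farnoud~\cite{LGF} gave binary codes with redundancy $t+O(\log n)$. Thus \cite{YG} is sharp in the cost of the location, and \cite{LGF} is sharp in the cost of the content. For permutations, the best stated bound we know of is $\log n+t\log\log n+O_t(1)$~\cite{SLZG}, which improves on \cite{Chee,SZG,WTSGF}. See Tables~\ref{tab:q} and~\ref{tab:p}.

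Our codes are sharp in both costs at once. In the following results, and throughout the paper, $O(\cdot)$ without a subscript hides an absolute constant.
\begin{enumerate}
\item For all $q\ge2$ and $n\ge t\ge1$, the optimal redundancy is $\log n+t\log q+O(\log 2t)$ (Theorem~\ref{thm:main}). The codes are the level sets of a function on $\Sigma_q^n$ that can be computed and decoded in time polynomial in $n$ and $\log q$. This also gives systematic codes with redundancy $\log n+O(t\log q)$ (Corollary~\ref{cor:sys}).
\item For $q\ge5n^2$ and $n\ge4t$, the optimal redundancy is within $3$ bits of $\log n+t\log q$ (Theorem~\ref{thm:large}).
\item For all $n>t\ge1$, the optimal redundancy of permutation codes is $\log n+\log t!+O(\log 2t)$ (Theorem~\ref{thm:perm}).
\end{enumerate}
For fixed $q$ and $t$, the removal of the $\log\log n$ term is due to \cite{YG}, and result 1) adds the asymptotic value of the constant. Likewise, combining \cite{YG} with the ranking sequences of \cite{WTSGF} should already give $\log n+O_t(1)$ for permutations, so the point of result 3) is the term $\log t!$. We do not know whether $O(\log 2t)$ can always be replaced by an absolute constant. The constant it hides is very large, and we have not tried to reduce it.

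\begin{table}[t]
\centering
\caption{$q$-ary codes for a burst of at most $t$ deletions}\label{tab:q}
\begin{tabular}{|l|l|l|}
\hline
 & Parameters & Redundancy\\ \hline
\cite{Lev67} & $q=t=2$ & $\log n+1$\\ \hline
\cite{WTSGF,SC} & $q$ even, $t$ fixed & $\log n+O_t(\log q\log\log n)$\\ \hline
\cite{NCS} & $t$ fixed & $\log n+O(t^2\log\log n+t\log q)$\\ \hline
\cite{SCQ} & $q,t$ fixed & $\log n+(8+o(1))\log\log n$\\ \hline
\cite{LGF} & $q=2$, long bursts & $t+O(\log n)$\\ \hline
\cite{YG} & $q,t$ fixed & $\log n+O_{q,t}(1)$\\ \hline
\textbf{Theorem~\ref{thm:main}} & all $n,q,t$ & $\log n+t\log q+O(\log 2t)$\\ \hline
\textbf{Theorem~\ref{thm:large}} & $q\ge5n^2$ & $\log n+t\log q+3$\\ \hline
Lower bound & $n\ge4t$ & $\log n+t\log q-3$\\ \hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering
\caption{Permutation codes for a burst of at most $t$ deletions}\label{tab:p}
\begin{tabular}{|l|l|l|}
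\hline
 & Parameters & Redundancy\\ \hline
\cite{WTSGF,SZG} & $t$ fixed & $\log n+O_t(\log\log n)$\\ \hline
\cite{SLZG} & $t$ fixed & $\log n+t\log\log n+O_t(1)$\\ \hline
\textbf{Theorem~\ref{thm:perm}} & all $n,t$ & $\log n+\log t!+O(\log 2t)$\\ \hline
Lower bound & all $n,t$ & $\log(n-t+1)+\log t!$\\ \hline
\end{tabular}
\end{table}

Several of our tools are borrowed. Locating a burst by a Varshamov--Tenengol'ts sum over sparse markers goes back to \cite{LP,SCQ}. Choosing markers by local symmetry breaking outside periodic regions follows deterministic coin tossing~\cite{CV} and string synchronizing sets~\cite{KK}. Replacing symbols by comparisons is the idea of Tenengol'ts~\cite{Ten} and of the ranking sequences in \cite{Chee,WTSGF}. Summing over two families of blocks is taken from \cite{WTSGF}, and separating the recovery of the content from that of the location by graph coloring appears in \cite{LGF}. The main additional step concerns long stretches in which the comparisons are periodic but the symbols are not. We show that every ambiguity in such a stretch moves the symbols in prescribed directions. It can then be detected by putting signs into the parity checks that recover the deleted symbols, at almost no extra cost.

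Section~\ref{sec:pre} fixes notation and recalls the lower bounds. Section~\ref{sec:loc} shows how to locate a burst with $\log n+O(\log 2t)$ bits over any alphabet. Section~\ref{sec:q} constructs the $q$-ary codes, and Section~\ref{sec:perm} constructs the permutation codes. Section~\ref{sec:con} lists open problems.

\section{Notation and Preliminaries}\label{sec:pre}

Let $[n]=\{1,\dots,n\}$, $[[m]]=\{0,\dots,m-1\}$ and $\Sigma_q=[[q]]$. Let $\cS_n$ be the set of permutations of $[n]$, written as sequences. Intervals such as $[i,j)$ consist of integers, $\bu_J$ is the restriction of $\bu$ to $J$, and logarithms are binary. We extend every sequence $\bu$ of length $n$ by setting $u_i=0$ for $i\notin[n]$.

Two distinct sequences $\bu,\bv$ of length $n$ form a \emph{conflict} if, for some $s\in[t]$ and $1\le p\le p'\le n-s+1$, deleting the positions $[p,p+s)$ from $\bu$ and the positions $[p',p'+s)$ from $\bv$ gives the same sequence. Equivalently,
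\begin{equation}\label{eq:conf}
v_i=u_{i+s}\quad\text{for } i\in[p,p'),\qquad\qquad v_i=u_i\quad\text{for } i\notin I:=[p,p'+s).
\end{equation}
We call $\ell=p'-p$ the \emph{span} of the conflict. Whenever a conflict is under discussion, $p,p',s,I,\ell$ have this meaning.

A \emph{$t$-burst-error-correcting code} is a set containing no conflict. The redundancy of a code $\mathcal C$ is $\log(q^n/|\mathcal C|)$ in $\Sigma_q^n$ and $\log(n!/|\mathcal C|)$ in $\cS_n$. The least possible values are denoted by $\red_q(n,t)$ and $\red_P(n,t)$. A \emph{$t$-burst sketch} is a function $h$ with $h(\bu)\ne h(\bv)$ for every conflict. If $h$ takes at most $M$ values, its largest level set is a code with redundancy at most $\log M$.

\begin{theorem}[Tenengol'ts \cite{Ten}]\label{thm:ten}
On $\Sigma_q^m$, the pair formed by $\sum_{i\ge2:\,u_i\ge u_{i-1}}(i-1)\bmod m$ and $\sum_iu_i\bmod q$ is a $1$-burst sketch, and it can be decoded in polynomial time.
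\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{WTSGF}, \cite[Theorem 1]{Chee}}]\label{thm:lb}
Let $n>t$. If $t\mid n$, a $t$-burst-error-correcting code in $\Sigma_q^n$ has at most $\frac{q^{n-t+1}-q^t}{(q-1)(n-2t+1)}$ codewords. For any $n>t$, such a code in $\cS_n$ has at most $\frac{n!}{t!(n-t+1)}$ codewords.
\end{theorem}

\begin{corollary}\label{cor:lb}
We have $\red_q(n,t)\ge\log n+t\log q-3$ for $n\ge4t$, and $\red_q(n,t)\ge\log n+t\log q-\log 8t$ for all $n\ge t$. Also, $\red_P(n,t)\ge\log n+\log t!-\log t$ for $n>t$.
\end{corollary}
\begin{proof}
Let $n\ge4t$ and $n'=t\lfloor n/t\rfloor$. Fixing the most frequent suffix of length $n-n'$ shows that $\red_q(n,t)\ge\red_q(n',t)$. Now apply Theorem~\ref{thm:lb} with $n'-2t+1>n/4$ and $q/(q-1)\le2$. If $n<4t$, use that a codeword is determined by its first $n-t$ symbols. The last claim follows from $t(n-t+1)\ge n$.
\end{proof}

The next lemma is a color reduction step in the style of Linial~\cite{Lin}, in the arithmetic form used for syndrome compression~\cite{SGB}.

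\begin{lemma}\label{lem:color}
Let $\kappa$ be a proper coloring, with colors in $[[m]]$, of a graph of maximum degree at most $\Delta$. For a vertex $x$, let $P(x)$ be the least positive integer that divides $\kappa(x)-\kappa(y)$ for no neighbor $y$. Then $P(x)\le\Delta\log m+2$, and $x\mapsto(P(x),\kappa(x)\bmod P(x))$ is a proper coloring with at most $(\Delta\log m+2)^2$ colors.
\end{lemma}
\begin{proof}
Every positive integer below $P(x)$ divides the product of the nonzero numbers $|\kappa(x)-\kappa(y)|$, which is at most $m^\Delta$. Since $\lcm(1,\dots,k)\ge2^{k-1}$~\cite{Far}, we get $2^{P(x)-2}\le m^\Delta$. If neighbors $x,y$ had the same new color, $P(x)$ would divide $\kappa(x)-\kappa(y)$.
\end{proof}

\section{Locating a Burst of at Most $t$ Deletions}\label{sec:loc}

In this section, sequences have length $n\ge t$ and arbitrary nonnegative integer entries. We use only comparisons between nearby entries, so the alphabet size plays no role. We define a sparse set of landmarks, show that it can be recovered from $\log n+O(\log 2t)$ bits, and then describe the conflicts that remain. Fix
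\[
W=14t,\qquad r=18t,\qquad K=(180t^3)^2,\qquad \Lambda=4tK .
\]

\subsection{Patterns and landmarks}

The \emph{pattern} of $\bu$ on an interval $J$ is the list of comparisons $\sgn(u_j-u_i)$ with $i,j\in J$ and $0<j-i\le2t$. We say that $\bu$ has \emph{order period} $\rho\ge1$ on $J$ if
\[
\sgn(u_j-u_i)=\sgn(u_{j+\rho}-u_{i+\rho})\quad\text{whenever } 0<j-i\le2t \text{ and } i,\,j+\rho\in J .
\]
This is a short-range version of order-preserving periodicity~\cite{GKR}. We call $\bu$ \emph{regular} on $J$ if it has an order period $\rho\le2t$ there.

\begin{lemma}\label{lem:fw}
Suppose that $\bu$ has order periods $\rho,\rho'\le2t$ on intervals $J,J'$, respectively, and that $|J\cap J'|\ge6t$. Then $\bu$ has order period $\gcd(\rho,\rho')$ on $J\cup J'$.
\end{lemma}
\begin{proof}
Fix $d\in[2t]$ and put $c_i=\sgn(u_{i+d}-u_i)$. This sequence has period $\rho$ on $\{i:i,i+d\in J\}$ and period $\rho'$ on $\{i:i,i+d\in J'\}$. The two index intervals share at least $4t\ge\rho+\rho'$ indices. A word of length at least $\rho+\rho'$ with periods $\rho$ and $\rho'$ has period $g=\gcd(\rho,\rho')$~\cite{FW}, so on the common part $c_i$ depends only on $i\bmod g$. The periods $\rho$ and $\rho'$ extend this property to the union.
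\end{proof}

The \emph{window} of a position $i\in\mathbb Z$ is $[i,i+W)$. Let $w_i(\bu)$ be the pattern of $\bu$ on this window, indexed relative to $i$ and encoded as an integer below $3^{28t^2}$. Position $i$ is \emph{smooth} if $\bu$ is regular on its window, and \emph{rough} otherwise. This depends only on $w_i$. Note that
\begin{equation}\label{eq:shift}
w_i=w_{i+d}\quad\Longrightarrow\quad \bu\text{ has order period } d \text{ on } [i,i+d+W).
\end{equation}

Join two rough positions if they are at distance at most $2t$. By \eqref{eq:shift}, $i\mapsto w_i$ is a proper coloring of this graph, whose degree is at most $4t$. One application of Lemma~\ref{lem:color} gives a proper coloring with at most $K$ colors, which we call \emph{keys} and order lexicographically. A \emph{marker} is a rough position whose key is smaller than the keys of all its neighbors. A \emph{border} is a rough position $i$ such that $i-1$ or $i+1$ is smooth. Markers and borders are called \emph{landmarks}, and $F(\bu)$ is the set of landmarks.

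\begin{lemma}\label{lem:land}
The landmarks have the following properties.
\begin{enumerate}
\item Whether $i\in F(\bu)$ depends only on the word $\bu_{[i-r,i+r]}$. In particular, $F(\bu)\subseteq[1-r,n+r]$.
\item An interval of $L$ positions contains at most $\frac{3L}{4t}+3$ landmarks.
\item Every rough position is within distance $2tK$ of a marker.
\end{enumerate}
\end{lemma}
\begin{proof}
The status of $i$ is determined by the $w_j$ with $|j-i|\le4t$, which gives 1).

For 2), markers are more than $2t$ apart. By Lemma~\ref{lem:fw}, if two smooth positions are at most $8t$ apart, then all positions between them are smooth. Hence borders followed by a smooth position are more than $8t$ apart, and so are borders preceded by one. The total is at most $(\frac L{2t}+1)+2(\frac L{8t}+1)$.

For 3), a rough position that is not a marker has a neighbor with a smaller key. We can move to such a neighbor fewer than $K$ times.
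\end{proof}

\subsection{Zones}

A \emph{gap} is a maximal interval of $\mathbb Z$ without landmarks. It is \emph{long} if it has more than $\Lambda$ positions, possibly infinitely many. The \emph{zone} of a long gap is the union of the windows of its positions. We number the zones $Z_1,Z_2,\dots$ from left to right. Since $\Lambda>W$, the zones $Z_k$ and $Z_{k+2}$ are disjoint, although consecutive zones may overlap.

\begin{lemma}\label{lem:zone}
Let $G$ be a long gap with zone $Z$. Every position of $G$ is smooth, and $\bu$ is regular on $Z$. Let $\rho_Z$ be the least order period of $\bu$ on $Z$. For $i,j\in G$, we have $w_i=w_j$ if and only if $i\equiv j\pmod{\rho_Z}$. Moreover, $w_i$ determines $\rho_Z$, and $w_i$ together with $j-i$ determines $w_j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:land}, part 3), $G$ contains a smooth position. It contains no border, so all its positions are smooth. Repeated use of Lemma~\ref{lem:fw} shows that $\bu$ is regular on $Z$.

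By Lemma~\ref{lem:fw} and the minimality of $\rho_Z$, every order period $\rho\le2t$ on the window of $i\in G$ is a multiple of $\rho_Z$. So $\rho_Z$ is the least order period on that window. The window contains a full period of the comparisons at each distance $d\le2t$, and hence determines all the others.

Congruent positions clearly have equal patterns. If incongruent $i,j$ had equal patterns, we could move them within their classes so that $0<j-i<\rho_Z$. Then \eqref{eq:shift} would give an order period below $\rho_Z$ on the window of $i$, which is impossible.
\end{proof}

The \emph{phase} $\varphi_Z\in[[\rho_Z]]$ is the residue modulo $\rho_Z$ of those $i\in G$ for which $w_i$ is smallest. The \emph{direction} of $i\in Z$ is
\[
\epsilon_Z(i)=\sgn(u_{j+\rho_Z}-u_j)\qquad\text{for any } j\equiv i\ (\mathrm{mod}\ \rho_Z)\text{ with } j,\,j+\rho_Z\in Z .
\]
Thus, inside $Z$, each residue class modulo $\rho_Z$ is strictly increasing, constant or strictly decreasing, according to its direction.

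\subsection{Recovering the landmarks}

Let $c=3\cdot10^4$, and let $P$ be a prime with $ct<P\le2ct$. Write $F(\bu)=\{f_1<\dots<f_k\}$ and $f_0=0$. Define $\hloc(\bu)$ to be the list
\[
k\bmod61,\qquad \sum_{j=1}^kf_j\bmod2400n,\qquad \Big(\sum_{j=1}^kj^\nu(f_j-f_{j-1})\bmod P\Big)_{0\le\nu<c},\qquad \sum_Z\varphi_Z\bmod2t .
\]
This function takes at most $n(2t)^{O(1)}$ values.

\begin{lemma}\label{lem:F}
If $\bu,\bv$ form a conflict and $\hloc(\bu)=\hloc(\bv)$, then $F(\bu)=F(\bv)$. If in addition $\ell>10^4t$, then $T:=[p+r,p'-r)$ contains no landmark.
\end{lemma}
\begin{proof}
Let $F=F(\bu)=\{f_1<\dots<f_k\}$ and $F'=F(\bv)=\{f'_1<\dots<f'_{k'}\}$. By \eqref{eq:conf} and Lemma~\ref{lem:land}, the two sets agree outside $J=[p-r,p'+r+s)$, and for $i\in T$ we have $i\in F'$ if and only if $i+s\in F$.

If $\ell\ge2r$, then $F\cap J$ and $F'\cap J$ split, from left to right, into the parts
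\begin{align*}
&A=F\cap[p-r,p+r+s), && (F'\cap T)+s, && B=F\cap[p'-r+s,p'+r+s),\\
&A'=F'\cap[p-r,p+r), && F'\cap T, && B'=F'\cap[p'-r,p'+r+s).
\end{align*}
Each of $A,B,A',B'$ lies in an interval of at most $37t$ positions, so it has at most $30$ elements. If $\ell<2r$, then $|J|\le73t$, and each of $F,F'$ has at most $57$ elements in $J$. In both cases $|k-k'|\le60$, so the first check gives $k=k'$.

Put $e_0=0$, $e_j=f_j-f'_j$ and $d_j=e_j-e_{j-1}$. We claim that
\begin{equation}\label{eq:sparse}
\text{at most $c$ of the $d_j$ are nonzero, their indices differ by at most $ct$, and } |d_j|\le ct .
\end{equation}

Suppose that $\ell\le10^4t$. Then $|J|\le10037t$, and $F,F'$ have the same number of elements in $J$, at most $7531$. Hence $e_j=0$ outside a run of at most $7531$ indices, and $|e_j|\le|J|$. This gives \eqref{eq:sparse}.

Suppose that $\ell>10^4t$. Let $m=|F'\cap T|$ and $a=|A|-|A'|=|B'|-|B|$. The elements of $A,A'$ are within $19t$ of $p$, and those of $B,B'$ are within $19t$ of $p'$. Therefore
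\[
\sum_jf_j-\sum_jf'_j=sm-a\ell+\theta,\qquad |\theta|\le120\cdot19t=2280t .
\]
Lemma~\ref{lem:land} gives $sm\le\frac34\ell+3t$. As $|a|\le30$ and $\ell,t\le n$, the right-hand side is less than $2400n$ in absolute value. By the second check, it is zero. If $a\ne0$, then $\ell\le\frac34\ell+2283t$, contrary to $\ell>10^4t$. So $a=0$ and $m\le2280t$. It follows that $e_j=0$ before $A$ and after $B$, that $|e_j|\le37t$ on $A$ and $B$, and that $e_j=s$ on the $m$ indices in between. At most $62$ of the $d_j$ are nonzero, and \eqref{eq:sparse} holds again.

The third check gives $\sum_jj^\nu d_j\equiv0\pmod P$ for $0\le\nu<c$. By \eqref{eq:sparse}, this is a Vandermonde system in at most $c$ unknowns, whose nodes are distinct modulo $P$. Thus every $d_j$ is divisible by $P$, and hence is zero. So all $e_j$ vanish and $F=F'$. When $\ell>10^4t$, we saw that $m$ of the $e_j$ equal $s\ne0$, so $m=0$.
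\end{proof}

\subsection{The remaining conflicts}

Call a conflict \emph{short} if $\ell\le2\Lambda$, and \emph{long} otherwise.

\begin{proposition}\label{prop:loc}
Let $\bu,\bv$ form a conflict with $\hloc(\bu)=\hloc(\bv)$.
\begin{enumerate}
\item The two sequences have the same zones, and the same pattern on each zone.
\item If the conflict is long, there is a zone $Z\supseteq I$ such that $\rho_Z\mid s$ and
\begin{equation}\label{eq:dom}
\sgn(v_i-u_i)=\epsilon_Z(i)\qquad\text{for all } i\in I .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
1) The gaps and zones coincide by Lemma~\ref{lem:F}. Let $G$ be a long gap with zone $Z$. If the window of some $i\in G$ misses $I$, then $w_i(\bu)=w_i(\bv)$, and the patterns agree on $Z$ by Lemma~\ref{lem:zone}.

Otherwise $G\subseteq(p-W,p'+s)$. Then $\ell>\Lambda-15t>10^4t$, so $T$ has no landmarks. At most $51t$ positions of $(p-W,p'+s)$ lie outside $T$, so $G$ meets $T$ and therefore contains it. In particular, at most one long gap is of this kind. For $i=p+r$, we have $i,i+s\in G$ and $w_i(\bv)=w_{i+s}(\bu)$. By Lemma~\ref{lem:zone}, the two sequences have the same $\rho_Z$, and $\varphi_Z(\bv)\equiv\varphi_Z(\bu)-s\pmod{\rho_Z}$. The phases of all other zones agree, so the last check gives $\varphi_Z(\bv)=\varphi_Z(\bu)$. Thus $\rho_Z\mid s$ and $w_i(\bv)=w_i(\bu)$, and the patterns agree on $Z$.

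2) Now $T$ has no landmarks and $|T|>\Lambda$, so $T$ lies in a long gap $G$. Let $Z$ be its zone. For $i=p+r$, part 1) gives $w_i(\bu)=w_i(\bv)=w_{i+s}(\bu)$, so $\rho_Z\mid s$.

Write $G=(a,b)$, where $a$ and $b$ are landmarks or infinite. Then $Z=[a+1,b+W-2]$, $a<p+r$ and $b\ge p'-r$. If $a\ge p$, the window of $a$ lies in $[p,p')$, so $w_a(\bv)=w_{a+s}(\bu)$. This is impossible, because $a$ is rough and $a+s\in G$ is smooth. If $b+W\le p'+s$, the window of $b-s$ lies in $[p,p')$, so $w_{b-s}(\bv)=w_b(\bu)$. This is impossible for the same reason. Hence $I\subseteq Z$.

For $i\in[p,p')$, we have $v_i-u_i=u_{i+s}-u_i$. For $i\in[p',p'+s)$, we have $i-s\in[p,p')$, and so $v_i-u_i=v_i-v_{i-s}$. In both cases the two positions compared lie in $Z$ and are congruent to $i$ modulo $\rho_Z$. This proves \eqref{eq:dom}.
\end{proof}

\section{Non-binary $t$-burst-error-correcting codes}\label{sec:q}

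The sums of the symbols over the $t$ residue classes modulo $t$ recover any $t$ consecutive erasures, at a cost of exactly $t\log q$ bits. They do not detect all long conflicts, as the following example indicates.

\begin{example}
Let $t=3$, $\bu=(0,9,1,8,2,7)$ and $\bv=(1,8,2,7,3,6)$. Both sequences give $(1,8,2,7)$ after a burst of two deletions. They have the same pattern, with order period $2$, and the same class sums $(8,11,8)$. However, the sums signed by direction differ: $3-24\ne6-21$.
\end{example}

Storing a signed sum separately would cost a further $\log q$ bits. Instead, we replace two of the class sums by signed sums. Two are needed because consecutive zones can overlap and assign opposite directions to the same position. Throughout Subsections~\ref{sub:sign} and~\ref{sub:short}, we assume $t\ge2$.

\subsection{Signed parity checks}\label{sub:sign}

For $\nu\in\{1,2\}$, put $\eta^\nu_i=-1$ if $i$ lies in a zone $Z_k$ of $\bu$ with $k\equiv\nu\pmod2$ and $\epsilon_{Z_k}(i)=-1$. Put $\eta_i^\nu=1$ otherwise. Let $\lambda^\nu_i=2$ if $i\equiv\nu\pmod t$, and $\lambda_i^\nu=1$ otherwise. Define $S(\bu)=(S_1,\dots,S_t)$ by
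\[
S_\nu=\sum_{i=1}^n\lambda^\nu_i\eta^\nu_iu_i\bmod2tq\quad(\nu=1,2),\qquad\quad S_\nu=\sum_{i\equiv\nu\ (\mathrm{mod}\ t)}u_i\bmod q\quad(3\le\nu\le t).
\]
This function takes at most $4t^2q^t$ values.

\begin{lemma}\label{lem:erase}
For any given signs $\eta_i^\nu$, any $s\le t$ consecutive symbols can be computed in polynomial time from the other symbols and $S_1,\dots,S_t$.
\end{lemma}
\begin{proof}
The unknown positions are distinct modulo $t$. Those congruent to $3,\dots,t$ are given by $S_3,\dots,S_t$. Let $x,y\in\Sigma_q$ be the unknown symbols at positions congruent to $1$ and $2$, with an absent one taken as $0$. From $S_1$ and $S_2$ we obtain $\pm2x\pm y$ and $\pm x\pm2y$ modulo $2tq$, with known signs. Each form ranges over an interval of $3q-2<2tq$ integers, so its value is known exactly. The determinant of the system is $\pm4\pm1\ne0$.
\end{proof}

\begin{lemma}\label{lem:long}
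If $\bu,\bv\in\Sigma_q^n$ form a long conflict and $\hloc(\bu)=\hloc(\bv)$, then $S(\bu)\ne S(\bv)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:loc}, the two sequences have the same signs, and \eqref{eq:dom} holds in some zone $Z_k\supseteq I$. Take $\nu\equiv k\pmod 2$. Zones of the same parity are disjoint, so
\[
S_\nu(\bv)-S_\nu(\bu)\equiv\sum_{i\in I}\lambda_i^\nu|v_i-u_i|\pmod{2tq}.
\]
The sum is positive since $\bu\ne\bv$. Consider a residue class modulo $s$ in $I$, with first element $i_0$ and last element $i_1$. Since $\rho_{Z_k}\mid s$, the differences $v_i-u_i$ in this class have a common sign. By \eqref{eq:conf}, their sum telescopes to $v_{i_1}-u_{i_0}$. Hence the displayed sum is at most $2s(q-1)<2tq$, and it is nonzero modulo $2tq$.
\end{proof}

\subsection{Correcting a burst whose location is roughly known}\label{sub:short}

Let $N=2\Lambda+5t$, and consider the nonempty blocks $B_k=((k-1)N,(k+1)N]\cap[n]$. Blocks whose indices have the same parity are disjoint. For a short conflict, the positions of $[n]$ within distance $2t$ of $I$ all lie in one block. The next lemma holds for every $t\ge1$ and is used again in Section~\ref{sec:perm}.

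\begin{lemma}\label{lem:blk}
Let $\cA$ be a finite set and $\Delta\ge N$. For each $k$, let $\Gamma_k$ be a graph on $\cA^{B_k}$ of maximum degree at most $\Delta$. There is a function $\hblk$ on $\cA^n$ with $O(\Delta^8)$ values such that $\hblk(\ba)\ne\hblk(\bb)$ whenever $\ba,\bb$ agree outside some $B_k$ and their restrictions to $B_k$ are adjacent in $\Gamma_k$. If neighbors can be listed in time polynomial in $n$, $\Delta$ and $\log|\cA|$, then $\hblk$ can be computed in such time.
\end{lemma}
\begin{proof}
Give all vertices of $\Gamma_k$ different colors, and let $\mu$ be the logarithm of the current bound on the number of colors. Initially $\mu\le2\Delta\log|\cA|$. While $\mu>3\Delta$, an application of Lemma~\ref{lem:color} replaces $\mu$ by at most $4\log\mu$. Once $\mu\le3\Delta$, one more application gives a proper coloring $\chi_k$ with colors in $[[D]]$, where $D=(3\Delta^2+2)^2$. Let
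\[
\hblk(\ba)=\Big(\sum_{k\text{ even}}\chi_k(\ba_{B_k})\bmod D,\ \sum_{k\text{ odd}}\chi_k(\ba_{B_k})\bmod D\Big).
\]
For $\ba,\bb$ as in the statement, exactly one term changes in the sum that contains $\chi_k$.

After $j$ rounds, the color of a vertex depends on at most $(\Delta+1)^j$ vertices around it. If $\log\log|\cA|\le\Delta$, there are $O(1)$ rounds. Otherwise there are $O(\log^*|\cA|)$ rounds, and $(\Delta+1)^j\le(1+\log\log|\cA|)^{O(\log^*|\cA|)}=O(\log|\cA|)$.
\end{proof}

We apply the lemma with $\cA=\Sigma_q\times\{\pm1\}^2$ to the labeled sequence $\hat{\bu}=(u_i,\eta^1_i,\eta^2_i)_{i\in[n]}$. Two distinct elements of $\cA^{B_k}$ are adjacent in $\Gamma_k$ if
\begin{itemize}
\item they have the same signs,
\item their symbols give the same word after a burst of $s$ deletions from each, for some $s\in[t]$, and
\item they make the same contribution to each of $S_1,\dots,S_t$.
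\end{itemize}
By Lemma~\ref{lem:erase}, a neighbor of a given vertex is determined by $s$ and the positions of the two bursts, and can be computed from them. So we may take $\Delta=4tN^2=(2t)^{O(1)}$.

\subsection{Overall construction}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $q\ge2$ and $n\ge t\ge1$, there is a $t$-burst sketch $h$ on $\Sigma_q^n$ with at most $nq^t(2t)^C$ values. In time polynomial in $n$ and $\log q$, one can compute $h(\bu)$, and one can recover $\bu$ from $h(\bu)$ and the result of any burst of at most $t$ deletions in $\bu$. Consequently,
\[
\log n+t\log q-\log8t\ \le\ \red_q(n,t)\ \le\ \log n+t\log q+C\log2t .
\]
\end{theorem}
\begin{proof}
For $t=1$, use Theorem~\ref{thm:ten}. For $t\ge2$, let
\[
h(\bu)=\big(\hloc(\bu),\,S(\bu),\,\hblk(\hat{\bu})\big).
\]
The number of values is at most $n(2t)^{O(1)}\cdot4t^2q^t\cdot(2t)^{O(1)}$, and each part is computable in polynomial time.

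Suppose that $\bu,\bv$ form a conflict and agree on $\hloc$ and $S$. By Lemma~\ref{lem:long}, the conflict is short, so $I\subseteq B_k$ for some $k$. By Proposition~\ref{prop:loc}, the signs of $\bu$ and $\bv$ coincide. Therefore $\hat{\bu}$ and $\hat{\bv}$ agree outside $B_k$, and their restrictions to $B_k$ are adjacent in $\Gamma_k$. By Lemma~\ref{lem:blk}, $h(\bu)\ne h(\bv)$. So $h$ is a sketch, and the lower bound is Corollary~\ref{cor:lb}.

The decoder knows the length $s$ of the burst. It tries each starting position $p$ and inserts $s$ blanks there. The landmarks outside $[p-r,p+r+s)$ can be computed, and there are at most $30$ inside, so it tries all $(2t)^{O(1)}$ possibilities for those. A guess fixes the long gaps. Each long gap has a position whose window misses the blanks, and by Lemma~\ref{lem:zone} that window determines the directions in its zone. The signs are then known, and Lemma~\ref{lem:erase} fills the blanks. Inconsistent guesses are discarded, and a completed word is accepted if its sketch equals $h(\bu)$. The correct guess produces $\bu$. No other word is accepted, because $h$ is a sketch.
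\end{proof}

Wang et al.~\cite{WTSGF} asked for systematic codes of low redundancy. For $t=2$ and alphabets of size polynomial in $n$, such codes are given in \cite{GZ}. Since $h$ is defined on all of $\Sigma_q^n$, the usual guard sequence~\cite{SGB,WTSGF} gives them for all parameters.

\begin{corollary}\label{cor:sys}
For all $q\ge2$ and $n\ge t\ge1$, there is a systematic $t$-burst-error-correcting code with $n$ information symbols, polynomial-time encoding and decoding, and redundancy at most $\log n+(2t+2)\log q+C\log2t$.
\end{corollary}
\begin{proof}
Encode $\bu$ as $(\bu,0^t,1,h(\bu))$, with $h(\bu)$ written in base $q$. After a burst of $s\ge1$ deletions, read position $n+t+1-s$. If the burst ended before the guard symbol $1$, that position holds $1$. In this case $h(\bu)$ is intact, and the first $n-s$ received symbols arise from $\bu$ by a burst of $s$ deletions. Otherwise the burst began after that position, which therefore holds $0$, and $\bu$ is intact.
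\end{proof}

\subsection{Large alphabets}

When $q$ is large, most sequences have distinct symbols, and the class sums alone rule out all conflicts with $s<t$. This allows us to remove the $O(\log 2t)$ term.

\begin{theorem}\label{thm:large}
If $q\ge5n^2$ and $n\ge t$, then $\red_q(n,t)\le\log n+t\log q+3$. If also $n\ge4t$, then
\[
|\red_q(n,t)-\log n-t\log q|\le3 .
\]
\end{theorem}
\begin{proof}
Call $\bu$ \emph{generic} if its symbols are distinct and
\begin{equation}\label{eq:gen}
\sum_{a=0}^{m-1}(u_{i-at+s}-u_{i-at})\not\equiv0\pmod q\qquad\text{for all } s\in[t-1],\ i\in[n-s],\ m\in[\lceil i/t\rceil].
\end{equation}
There are at most $2n^2$ such sums, and each is uniform modulo $q$ for a uniformly random $\bu$. So the fraction of sequences that are not generic is at most $(n^2/2+2n^2)/q\le1/2$.

For $j\in[t]$, let \emph{row $j$} be the subsequence at the positions congruent to $j$ modulo $t$, and let $\iota_j$ be the parity of its number of inversions. Fix distinct vectors $\beta_2,\dots,\beta_{t+1}\in\mathbb F_2^{\lceil\log t\rceil}$. Record the $t$ row sums modulo $q$, the first check of Theorem~\ref{thm:ten} for row $1$, and $\sum_{j=2}^t\iota_j(\beta_j+\beta_{j+1})$. The record takes at most $q^t\lceil n/t\rceil2^{\lceil\log t\rceil}\le4nq^t$ values. It remains to show that generic sequences $\bu,\bv$ with the same record cannot form a conflict.

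Suppose that they do. Equal row sums force $p<p'$. If $s<t$, the row containing $p'-1$ has no position in $[p',p'+s)$. By \eqref{eq:conf}, the difference of its two sums has the form \eqref{eq:gen} with $i=p'-1$, a contradiction.

If $s=t$, corresponding rows of $\bu$ and $\bv$ give the same word after one deletion from each. By Theorem~\ref{thm:ten}, the first rows are equal. A position $i\in[p,p')$ in row $1$ would give $u_i=v_i=u_{i+t}$, so there is none. Hence $[p,p')$ consists of one position from each of the rows $j_0,\dots,j_1-1$, where $2\le j_0<j_1\le t+1$. By \eqref{eq:conf} and the row sums, each of these rows undergoes one adjacent transposition, and the other rows do not change. The last check therefore changes by $\beta_{j_0}+\beta_{j_1}\ne0$, again a contradiction.

The second assertion now follows from Corollary~\ref{cor:lb}.
\end{proof}

\section{Correcting a burst of at most $t$ deletions in permutations}\label{sec:perm}

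In a permutation, the decoder sees which symbols are missing. We first show that this makes the signed checks unnecessary. We then replace the class sums by a check with $t!$ values, which leaves only a short list of possible orders for the missing symbols.

\subsection{Excluding long conflicts}

The next lemma is a counterpart of the uniqueness lemma for overlapping ranking sequences in \cite{WTSGF}, and it is also proved by following the smallest symbol.

\begin{lemma}\label{lem:plong}
Permutations $\bpi,\bsig\in\cS_n$ with $\hloc(\bpi)=\hloc(\bsig)$ do not form a long conflict.
\end{lemma}
\begin{proof}
Suppose that they do, and take $Z\supseteq I$ from Proposition~\ref{prop:loc}. The symbols in $I$ are distinct and $|I|\ge2\rho_Z$, so no direction in $Z$ is zero. The two permutations have the same set of values on $I$. Let the smallest be $\pi_a=\sigma_b$. By \eqref{eq:dom}, $\epsilon_Z(a)=1$ and $\epsilon_Z(b)=-1$, so $a\not\equiv b\pmod{\rho_Z}$.

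Choose $b'\equiv b\pmod{\rho_Z}$ between $a$ and $b$, possibly equal to $b$, with $|b'-a|<\rho_Z$. Put $a'=a+b-b'\in I$. We have $\pi_a<\pi_{b'}$, and the pair $(a',b)$ is a translate of $(a,b')$ by a multiple of $\rho_Z$. Since the two permutations have the same pattern on $Z$, it follows that $\sigma_{a'}<\sigma_b$. This contradicts the choice of $\sigma_b$.
\end{proof}

\subsection{Ordering the deleted symbols}

For a word $\ba$ of length $m$, let $\prj(\ba)\in\cS_m$ be its sequence of ranks, with ties broken by position. Ties occur only among the padding zeros. Let $J_k=((k-1)t,(k+1)t]$. Given tables $\psi_0,\psi_1,\psi_2:\cS_{2t}\to\mathbb Z_{t!}$, define
\[
Y(\bpi)=\sum_{k=0}^{\lceil n/t\rceil+1}\psi_{k\bmod3}\big(\prj(\bpi_{J_k})\big)\in\mathbb Z_{t!}.
\]

\begin{lemma}\label{lem:order}
There are tables, depending only on $t$, with the following property. For every $\bpi\in\cS_n$ and every interval $J\subseteq[n]$ with $|J|\le t$, at most $6t$ of the permutations obtained by rearranging $\bpi_J$ share any one value of $Y$.
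\end{lemma}
\begin{proof}
Choose all table entries independently and uniformly. Let $k=\lceil(\min J)/t\rceil$, so that $J\subseteq J_k$. Rearranging $\bpi_J$ changes only the terms with indices $k-1,k,k+1$, and these use three different tables. Different rearrangements give different values of $\prj(\bpi_{J_k})$. Conditioned on the other two tables, the three-term sums of the at most $t!$ rearrangements are therefore independent and uniform. The probability that $6t$ of them equal a given value is at most $\binom{t!}{6t}(t!)^{-6t}\le1/(6t)!$.

Such an event is specified by $k\bmod3$, the offset and length of $J$, the ranks of $\bpi$ on the $4t$ positions of $J_{k-1}\cup J_{k+1}$, and the given value. The probability that some event occurs is thus at most
\[
\frac{3t^2\,(4t)!\,t!}{(6t)!}\le\frac{3t^2\,t^t}{(4t)^{2t}}<1 .\qedhere
\]
\end{proof}

\subsection{Overall construction}

\begin{theorem}\label{thm:perm}
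There is an absolute constant $C'$ such that, for all $n>t\ge1$, there is a $t$-burst sketch on $\cS_n$ with at most $n\,t!\,(2t)^{C'}$ values. Consequently,
\[
\log n+\log t!-\log t\ \le\ \red_P(n,t)\ \le\ \log n+\log t!+C'\log2t .
\]
\end{theorem}
\begin{proof}
Fix tables as in Lemma~\ref{lem:order}, and let $\cA=[n]$. Join $\bpi_{B_k}$ and $\bsig_{B_k}$ in $\Gamma_k$ whenever the permutations $\bpi,\bsig$ form a conflict, $Y(\bpi)=Y(\bsig)$, and $B_k$ contains all positions of $[n]$ within distance $2t$ of $I$. Under the last condition, every $J_j$ that meets $I$ has its part in $[n]$ inside $B_k$. So $Y(\bpi)-Y(\bsig)$ depends only on the two restrictions.

To bound the degree, fix a vertex $\ba$ that has a neighbor, and fix a permutation $\bpi$ with $\bpi_{B_k}=\ba$. Replacing $\ba$ by any neighbor gives a permutation with the same value of $Y$. That permutation arises from $\bpi$ by deleting $s\le t$ consecutive symbols in $B_k$ and reinserting them consecutively in $B_k$, in some order. There are at most $4tN^2$ choices for $s$ and the two positions, and by Lemma~\ref{lem:order} each choice admits at most $6t$ orders. Thus Lemma~\ref{lem:blk} applies with $\Delta=24t^2N^2$.

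Let $h(\bpi)=(\hloc(\bpi),Y(\bpi),\hblk(\bpi))$, which takes at most $n\,t!\,(2t)^{O(1)}$ values. If a conflict agrees on the first two parts, it is short by Lemma~\ref{lem:plong}. It then gives an edge of some $\Gamma_k$, and the third part separates it. The lower bound is Corollary~\ref{cor:lb}.
\end{proof}

\textit{Remark:} The tables in Lemma~\ref{lem:order} come from a probabilistic argument. Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:perm} makes no claim about running time.

\section{Conclusion}\label{sec:con}

We determined the redundancy needed to correct a burst of at most $t$ deletions to within $O(\log 2t)$ bits, uniformly in the length and the alphabet, both for $q$-ary sequences and for permutations. For constant $t$, the sphere-packing bounds of \cite{WTSGF,Chee} are therefore tight up to an additive constant for every alphabet size. The following questions remain open.
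\begin{itemize}
\item \textit{\textbf{An absolute constant}}: Is $\red_q(n,t)=\log n+t\log q+O(1)$ for all $n\ge4t$? We have proved this only for bounded $t$ and for $q\ge5n^2$. The binary case with growing $t$ is unresolved.
\item \textit{\textbf{Systematic codes}}: Corollary~\ref{cor:sys} spends about $t$ extra symbols on the guard. Can systematic codes match Theorem~\ref{thm:main}?
\item \textit{\textbf{Substring edits}}: Lemma~\ref{lem:F} relies on the shift caused by the deletions. It does not apply to edits that preserve the length, and the question of Ye and Ge~\cite{YG}, whether $\log n+O_{q,t}(1)$ bits suffice for one arbitrary substring edit, is not settled here.
\end{itemize}

\end{document}
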